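\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the van Est theorem for strict Lie 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce Angulo's van Est theorem for strict Lie 2-groups, with
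coefficients in a 2-vector space, from the classical van Est theorem for
Lie groups and the Eilenberg--Zilber theorem.
\end{abstract}

\section{Introduction}\label{sec-Intro}

Call a smooth vector-valued function $\omega$ on a product of $n$ Lie groups
\emph{normalized} if it vanishes whenever one of its $n$ arguments is the
identity, and put
\[
D\omega(x_1,\dots,x_n):=\frac{\partial^n}{\partial t_1\cdots\partial t_n}\Big|_{t=0}
\omega(\exp t_1x_1,\dots,\exp t_nx_n).
\]
Let $L$ be a Lie group with Lie algebra $\fl$ and a representation on $U$.
(Lie groups and representations are finite-dimensional throughout.) The
normalized functions $L^n\to U$ form the usual complex $C(L,U)$ of group
cochains. It is compared with the Chevalley--Eilenberg complex $C(\fl,U)$ by
\[
(\VE\,\omega)(x_1,\dots,x_n):=\sum_{\sigma\in S_n}\sgn(\sigma)\,
D\omega(x_{\sigma(1)},\dots,x_{\sigma(n)}).
\]

\begin{theorem}[van Est \cite{vE}; see also \cite{Cr}]\label{classical}
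$\VE:C(L,U)\to C(\fl,U)$ is a map of complexes. If $L$ is $k$-connected, the
induced map on $H^n$ is bijective for $n\leq k$ and injective for $n=k+1$.
\end{theorem}

Angulo \cite{A} extended this result to strict Lie $2$-groups, in order to
integrate strict Lie $2$-algebras by cohomological means. Our aim is to
obtain his extension directly from Theorem~\ref{classical}.

Let $\G$ be a strict Lie $2$-group with crossed module $G\to H$ and a
representation on a $2$-vector space $\phi:W\to V$. Let $\G_p$ be the Lie
group of strings of $p$ composable arrows, and $\gg_p$ its Lie algebra. The
complexes $C_\nabla(\G,\phi)$ and $C_\nabla(\gg_1,\phi)$ of \cite{A1,A2} are
the direct sums, graded by $p+q+r$, of the spaces
\begin{equation}\label{lattices}
\begin{aligned}
C^{p,q}_r(\G,\phi)&:=\{\text{normalized functions }\G_p^q\times G^r\to W\},\\
C^{p,q}_r(\gg_1,\phi)&:=\textstyle\bigwedge^q\gg_p^*\otimes\bigwedge^r\gg^*\otimes W,
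\end{aligned}
\end{equation}
with $V$ in place of $W$ when $r=0$. The van Est map between them is
\begin{equation}\label{Phi}
\begin{aligned}
&(\Phi\omega)(\xi_1,\dots,\xi_q;z_1,\dots,z_r)\\
&\qquad:=\sum_{\sigma\in S_q,\ \tau\in S_r}\sgn(\sigma)\sgn(\tau)\,
D\omega(\xi_{\sigma(1)},\dots,\xi_{\sigma(q)};z_{\tau(1)},\dots,z_{\tau(r)}).
\end{aligned}
\end{equation}
The main theorem of \cite{A}, which opens Section 4 there, is the following.

\begin{theorem}[Angulo]\label{Angulo}
Suppose that $G$ and $H$ are $k$-connected and that $\Phi$ commutes with the
differentials $\nabla$ in degrees $n\leq k+1$. Then
\[
\Phi:H^n_\nabla(\G,\phi)\longrightarrow H^n_\nabla(\gg_1,\phi)
\]
is bijective for $n\leq k$ and injective for $n=k+1$.
\end{theorem}

The proof in \cite{A}, which goes back to \cite{A0}, filters the mapping cone
of $\Phi$ by $p$. For fixed $p$, it constructs an intermediate double complex
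from an LA-groupoid, factors $\Phi$ through it, and checks that both factors
are maps of double complexes. It then applies Crainic's van Est theorem for
Lie groupoids \cite{Cr} to each factor. Degrees $0$ and $1$ need arguments of
their own, because the coefficients change at $r=0$.

We keep the mapping cone and the idea of filtering it. Everything else is
replaced by two observations.
\begin{itemize}
\item[1)] The filtration can be refined so that it separates $r=0$ from
$r>0$. Each graded piece then involves only one of $V$ and $W$.
\item[2)] For fixed $p$, and with coefficients in $W$ throughout, $\Phi$ is
the Alexander--Whitney map followed by the classical map $\VE$ of the single
Lie group $\G_p\ltimes G$.
\end{itemize}
Thus the proof needs no Lie algebroids and no intermediate double complex,
and it treats all degrees alike. It uses the commutation hypothesis only for
$n\leq k$. The second observation also reduces to a few lines the
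verification of that hypothesis for $n\leq2$, which occupies most of
\cite[Section 3]{A}.

The tools are well known. Studying the cohomology of an extension through
bigraded cochains goes back to Lyndon and to Hochschild and Serre \cite{HS}.
The double complex of Subsection~\ref{subsec-semi} is a case of Kac's double
complex of a matched pair \cite{Kac}. Baaj, Skandalis and Vaes \cite{BSV}
describe the latter by equivariant functions and show, for measurable
cochains, that it computes the cohomology of the ambient group.
Alexander--Whitney maps twisted by a group action appear in \cite{SW}, and
the corresponding splitting of the Chevalley--Eilenberg complex is used in
van Est theory in \cite{MR}. Reading $\VE$ off the lowest Taylor term of a
normalized cochain is also standard; see, \emph{e.g.}, \cite{CdH}. What is
added here is the use of these tools to prove Theorem~\ref{Angulo}. The later
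van Est theorems of Angulo and Cueca \cite{AC} and of Cabrera and del Hoyo
\cite{CdH} concern other complexes, made of functions or forms on a
simplicial manifold, and we do not use them.

Section~\ref{sec-Pre} recalls the complexes and the homological algebra that
we need. Section~\ref{sec-Map} factors the van Est map, and
Section~\ref{sec-Theo} proves the theorem.

\section{Preliminaries}\label{sec-Pre}

\subsection{Lie 2-groups, Lie 2-algebras and their cochains}

We recall the definitions from \cite[Section 2]{A}. Our conventions are
compared with those of that paper in Remark~\ref{conventions}.

\subsubsection{Crossed modules and representations}

A strict Lie $2$-group $\G$ amounts to a crossed module: a homomorphism of Lie
groups $i:G\to H$ and a right action of $H$ on $G$ by automorphisms, with
$i(g^h)=h^{-1}i(g)h$ and $g_1^{i(g_2)}=g_2^{-1}g_1g_2$. The groups $\G_p$ of
its nerve and the final target homomorphisms $t_p:\G_p\to H$ are given by
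$\G_0=H$, $t_0=\mathrm{id}$ and
\begin{equation}\label{nerve}
\G_{p+1}=\G_p\ltimes G,\qquad
\gamma^{-1}g\gamma=g^\gamma:=g^{t_p(\gamma)},\qquad
t_{p+1}(\gamma g)=t_p(\gamma)\,i(g),
\end{equation}
for $\gamma\in\G_p$ and $g\in G$. Here $\gamma g$ is the string obtained by
putting the arrow $(g,t_p(\gamma))$ in front of $\gamma$. The face maps
$\partial_j:\G_{p+1}\to\G_p$ are homomorphisms, and
$\partial_0(\gamma g)=\gamma$. We write $\hat\partial_j$ for their
derivatives.

A representation of $\G$ on $\phi:W\to V$ consists of representations of $H$
on $W$ and $V$ for which $\phi$ is equivariant, and of a smooth map
$\rho_1:G\to\Hom(V,W)$ with $\rho_1(1)=0$. These satisfy further identities,
which we shall not need. We let $\G_p$ act on $V$ and $W$ through $t_p$, and
$G$ through $i$. By (\ref{nerve}), both actions are restrictions of the action
of $\G_{p+1}$.

\subsubsection{The differentials}

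On both spaces in (\ref{lattices}), the differential has the form
\begin{equation}\label{nabla}
\nabla=(-1)^p\Big(\delta_{(1)}+(-1)^r\delta+\partial
+\sum_{a,b\geq1}(-1)^{(a+1)(r+b+1)}\Delta_{a,b}\Big).
\end{equation}
The maps $\partial$, $\delta$ and $\delta_{(1)}$ raise $p$, $q$ and $r$
respectively by one. The \emph{difference map} $\Delta_{a,b}$ is present when
$a+b\leq r+1$, and sends $C^{p,q}_r$ to $C^{p+a,q+b}_{r+1-a-b}$.

\medskip\noindent
\textbf{The $q$- and $r$-directions.} For a group cochain with $r>0$,
\begin{align}
(\delta\omega)(\gamma_0,\dots,\gamma_q;\vec g)
&=\omega(\gamma_1,\dots,\gamma_q;\vec g^{\,\gamma_0})
+\sum_{j=1}^q(-1)^j\omega(\dots,\gamma_{j-1}\gamma_j,\dots;\vec g)\nonumber\\
&\quad+(-1)^{q+1}\gamma_q^{-1}\cdot\omega(\gamma_0,\dots,\gamma_{q-1};\vec g),
\label{delta}\\
(\delta_{(1)}\omega)(\vec\gamma;g_0,\dots,g_r)
&=g_0^{\gamma_1\cdots\gamma_q}\cdot\omega(\vec\gamma;g_1,\dots,g_r)
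+\sum_{j=1}^r(-1)^j\omega(\vec\gamma;\dots,g_{j-1}g_j,\dots)\nonumber\\
&\quad+(-1)^{r+1}\omega(\vec\gamma;g_0,\dots,g_{r-1}).\label{delta1}
\end{align}
For an algebra cochain with $r>0$, $\delta$ is the Chevalley--Eilenberg
differential of $\gg_p$ with values in $\bigwedge^r\gg^*\otimes W$. The map
$\delta_{(1)}$ is that of $\gg$ with values in $W$, the arguments in $\gg_p$
being parameters.

For $r=0$, $\delta$ is the differential of $C(\G_p,V)$, respectively of
$C(\gg_p,V)$. Writing $\dot\rho_1$ for the derivative of $\rho_1$ at the
identity,
\[
(\delta_{(1)}\omega)(\vec\gamma;g)=(\gamma_1\cdots\gamma_q)^{-1}\cdot\rho_1(g)\omega(\vec\gamma),
\qquad
(\delta_{(1)}\alpha)(\Xi;z)=\dot\rho_1(z)\alpha(\Xi).
\]

All that the proof of Theorem~\ref{Angulo} uses about the remaining terms of
(\ref{nabla}) is that they raise $p$. The formulas below are needed only in
Subsection~\ref{subsec-rest}.

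\medskip\noindent
\textbf{The $p$-direction.} On algebra cochains,
$\partial=\sum_{j=0}^{p+1}(-1)^j\hat\partial_j^*$. On group cochains,
$\partial=m\,\partial_0^*+\sum_{j=1}^{p+1}(-1)^j\partial_j^*$. For
$u_1,\dots,u_q\in\G_{p+1}$ with $u_1\cdots u_q=\gamma g$, the factor
$m(u_1,\dots,u_q)$ is the action of $g^{-1}$ if $r>0$, and the identity if
$r=0$.

\medskip\noindent
\textbf{Difference maps.} On algebra cochains, $\Delta_{a,b}=0$ for $a>1$.
Let $\Sh(b,q)$ be the set of $(b,q)$-shuffles. For
$x_j=\xi_j+z_j\in\gg_{p+1}=\gg_p\ltimes\gg$ and $Z\in\gg^{r-b}$,
\begin{equation}\label{algDelta}
\begin{aligned}
&(\Delta_{1,b}\alpha)(x_1,\dots,x_{b+q};Z)\\
&\qquad=\sum_{\sigma\in\Sh(b,q)}\sgn(\sigma)\,
\alpha(\xi_{\sigma(b+1)},\dots,\xi_{\sigma(b+q)};Z,z_{\sigma(1)},\dots,z_{\sigma(b)}),
\end{aligned}
\end{equation}
followed by $\phi$ when $b=r$. On $C^{p,q}_r(\G,\phi)$ one has
$\Delta_{1,r}=\phi\circ\AW$, where, with $n=q+r$,
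\begin{equation}\label{AW}
\begin{aligned}
(\AW\omega)(\gamma_1g_1,\dots,\gamma_ng_n)
&:=(\gamma_1\cdots\gamma_n)\cdot\omega(\gamma_{r+1},\dots,\gamma_n;\bar g_1,\dots,\bar g_r),\\
\bar g_j&:=g_j^{\gamma_{j+1}\cdots\gamma_r}.
\end{aligned}
\end{equation}
The name $\AW$ is explained by Proposition~\ref{factor}. On group cochains of
degree at most $2$ there are just two more difference maps, both defined on
$C^{0,0}_2(\G,\phi)$. With $\G_2=G^2\times H$, they are
\begin{align}
(\Delta_{2,1}\omega)(g_1,g_2;h)&=h\cdot\phi(\omega(g_2,g_1)),\label{D21}\\
(\Delta_{1,1}\omega)(hg;f)&=g^{-1}\cdot\omega(f^h,g)+\omega(g^{-1},f^hg)-\omega(g^{-1},g).
\label{D11}
\end{align}

\begin{remark}\label{conventions}
(a) The papers \cite{A,A2} give no general formula for $\Delta_{a,b}$ on group
cochains; the complex is constructed in \cite{A2} up to degree $5$. As in
\cite{A}, a statement about $H^n_\nabla$ for $n\leq k+1$ presupposes a complex
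$C^0_\nabla\to\dots\to C^{k+2}_\nabla$ of the form (\ref{nabla}). Our proof
applies to any such complex. Its last term serves only to define the
$(k+1)$-cocycles, so it does not matter whether that term is normalized.

(b) Normalization is not written into the definitions of \cite{A}, although it
is used in the computations there. All the formulas above preserve it.

(c) The differential on algebra cochains in \cite{A} is
\[
\partial+(-1)^{p+q}(\delta+\delta_{(1)})+\sum_b\Delta_b,\qquad\text{where }
\Delta_b=(-1)^{\binom b2+b(r-b)}\Delta_{1,b}.
\]
This is $\epsilon\nabla\epsilon$, where $\epsilon$ multiplies $C^{p,q}_r$ by
$(-1)^{\binom p2+\binom q2+qr}$. We have conjugated by $\epsilon$ so that the
two complexes carry the same signs.

Remark~\ref{literal} shows that Theorem~\ref{Angulo} also holds without the
adjustments (b) and (c).
\end{remark}

\subsection{Some homological algebra}

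Complexes are non-negatively graded.

\begin{definition}
Let $f:A\to B$ be a degree-preserving linear map between complexes, with
$fd=df$ on $A^n$ for $n\leq k$. We call $f$ a \emph{$k$-equivalence} if
$H^n(A)\to H^n(B)$ is bijective for $n\leq k$ and
$H^{k+1}(A)\to B^{k+1}/dB^k$ is injective.
\end{definition}

If also $fd=df$ on $A^{k+1}$, the last condition says that
$H^{k+1}(A)\to H^{k+1}(B)$ is injective.

\begin{lemma}\label{twoOfThree}
Let $f:A\to B$ satisfy $fd=df$ in degrees $n\leq k$ and carry a subcomplex $A'$
into a subcomplex $B'$. Suppose that the induced map $f'':A/A'\to B/B'$ is a
$k$-equivalence. Then $f$ is a $k$-equivalence if and only if its restriction
$f':A'\to B'$ is.
\end{lemma}

\begin{proof}
The spaces $A^{n+1}\oplus B^n$, for $-1\leq n\leq k+1$, form a complex under
$(a,b)\mapsto(-da,fa+db)$, the truncated mapping cone. Its cohomology $H^n(f)$
fits, for $n\leq k$, in the usual exact sequence
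\[
H^n(A)\to H^n(B)\to H^n(f)\to H^{n+1}(A)\to B^{n+1}/dB^n .
\]
So $f$ is a $k$-equivalence exactly when $H^n(f)=0$ for all $n\leq k$. The
cones of $f'$, $f$ and $f''$ form a short exact sequence, which gives an exact
sequence
\[
H^{n-1}(f'')\to H^n(f')\to H^n(f)\to H^n(f'').
\]
Its outer terms vanish for $n\leq k$.
\end{proof}

We also use two textbook results, in their cosimplicial form; see \cite{DP}
and \cite[Sections 8.3 and 8.5]{W}.

\begin{theorem}[Eilenberg--Zilber and normalization]\label{EZ}
Let $E^{q,r}$ be a bicosimplicial vector space. Let $\delta$ and $\delta_{(1)}$
be the alternating sums of its cofaces in $q$ and in $r$, and give $\Tot E$
the differential $\delta_{(1)}+(-1)^r\delta$.
\begin{itemize}
\item[i)] For $n=q+r$, consider the map $E^{q,r}\to E^{n,n}$ induced by
$[q]\to[n]$, $j\mapsto r+j$, and $[r]\to[n]$, $j\mapsto j$. These maps form a
quasi-isomorphism, the Alexander--Whitney map, from $\Tot E$ to the complex of
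the diagonal of $E$.
\item[ii)] In $\Tot E$, and in the complex of any cosimplicial vector space,
the elements killed by all codegeneracies form a subcomplex whose inclusion is
a quasi-isomorphism.
\end{itemize}
\end{theorem}

\section{The van Est Map}\label{sec-Map}

Every derivative that we need is computed by the following rule.

\begin{lemma}\label{Taylor}
If $\omega$ is a normalized function of $n$ arguments, then
\[
\omega(\exp x_1,\dots,\exp x_n)=D\omega(x_1,\dots,x_n)+O(|x|^{n+1}).
\]
Consequently, let $c_1,\dots,c_n$ be smooth maps on a Lie group with
$c_j(1)=1$, and let $m$ be a smooth family of linear maps on that group. Then,
at $u=\exp x$,
\[
m(u)\,\omega(c_1(u),\dots,c_n(u))=m(1)\,D\omega(dc_1(x),\dots,dc_n(x))+O(|x|^{n+1}).
\]
\end{lemma}

\begin{proof}
Since $\omega$ is normalized, every monomial in its Taylor series contains a
coordinate of each $x_j$. So there are none of degree less than $n$, and those
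of degree $n$ form a multilinear map, which is $D\omega$. The second formula
follows by substitution.
\end{proof}

\subsection{Semi-direct products}\label{subsec-semi}

Let $L=K\ltimes G$ be any semi-direct product of Lie groups, with Lie algebra
$\fl=\kk\ltimes\gg$ and a representation on $W$. Write
$g^\gamma=\gamma^{-1}g\gamma$ for $\gamma\in K$ and $g\in G$. For all
$q,r\geq0$, \emph{including $r=0$}, put
\[
A^{q,r}:=\{\text{normalized functions }K^q\times G^r\to W\},\qquad
B^{q,r}:=\textstyle\bigwedge^q\kk^*\otimes\bigwedge^r\gg^*\otimes W.
\]
Define $\delta$ and $\delta_{(1)}$ on these spaces by the formulas given above
for $r>0$, with $K$ in place of $\G_p$. Let $A$ and $B$ be the total spaces,
with differential $\delta_{(1)}+(-1)^r\delta$. Formula (\ref{Phi}) defines
$\Phi:A\to B$, and formula (\ref{AW}) defines $\AW:A\to C(L,W)$. Finally,
define $S:B\to C(\fl,W)$, for $\alpha\in B^{q,r}$, $n=q+r$ and
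$x_j=\xi_j+z_j\in\kk\ltimes\gg$, by
\[
(S\alpha)(x_1,\dots,x_n):=\sum_{\sigma\in\Sh(r,q)}\sgn(\sigma)\,
\alpha(\xi_{\sigma(r+1)},\dots,\xi_{\sigma(n)};z_{\sigma(1)},\dots,z_{\sigma(r)}).
\]

\begin{proposition}\label{factor}
$A$ and $B$ are complexes, $\AW$ is a quasi-isomorphism, $S$ is an isomorphism
of complexes, and
\begin{equation}\label{key}
S\circ\Phi=\VE\circ\AW .
\end{equation}
In particular, $\Phi:A\to B$ is a map of complexes.
\end{proposition}

\begin{proof}
\emph{The map $\AW$.} Let $E^{q,r}$ be the space of smooth $L$-equivariant
functions
\[
F:(L/G)^{q+1}\times(L/K)^{r+1}\longrightarrow W.
\]
Omitting and repeating arguments makes $E$ a bicosimplicial vector space. The
map $l\mapsto(lG,lK)$ is an equivariant diffeomorphism $L\to L/G\times L/K$.
Hence the diagonal of $E$ is the complex of homogeneous cochains of $L$. For
the same reason, $F\mapsto\omega$, where
\[
\omega(\vec\gamma;\vec g):=(\gamma_1\cdots\gamma_q)^{-1}\cdot
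F(G,\gamma_1G,\dots,\gamma_1\cdots\gamma_qG;\,K,g_1K,\dots,g_1\cdots g_rK),
\]
identifies $E^{q,r}$ with the space of all smooth functions
$K^q\times G^r\to W$.

Under this identification the codegeneracies insert identities, and the
cofaces are the terms of (\ref{delta}) and (\ref{delta1}). This is immediate
except for the two zeroth cofaces. For that of (\ref{delta}), translate the
arguments of $F$ by $\gamma_0^{-1}$, which sends $gK$ to $g^{\gamma_0}K$. For
that of (\ref{delta1}), translate them by $g_0^{-1}$, which fixes $L/G$
pointwise, and use $\pi^{-1}g_0=g_0^\pi\pi^{-1}$ with
$\pi=\gamma_1\cdots\gamma_q$. Thus $A$ is the normalized subcomplex of
$\Tot E$.

The Alexander--Whitney map sends $F$ to the homogeneous cochain
\[
(l_0,\dots,l_n)\longmapsto F(l_rG,\dots,l_nG;\,l_0K,\dots,l_rK).
\]
To find its inhomogeneous form, take $l_0=1$ and
$l_j=\gamma_1g_1\cdots\gamma_jg_j$. Translation by
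$(\gamma_1\cdots\gamma_r)^{-1}$ sends $l_jG$ to $\gamma_{r+1}\cdots\gamma_jG$
for $j\geq r$, and $l_jK$ to $\bar g_1\cdots\bar g_jK$ for $j\leq r$. The
result is therefore (\ref{AW}). That formula preserves normalization, so
$\AW:A\to C(L,W)$ is a quasi-isomorphism by Theorem~\ref{EZ}.

\emph{The map $S$.} This is the isomorphism
$\bigwedge\gg^*\otimes\bigwedge\kk^*\cong\bigwedge\fl^*$ given by the wedge
product, tensored with $W$. Its inverse sends $\beta$ to the family of maps
$(\Xi;Z)\mapsto\beta(Z,\Xi)$, for $\Xi\in\kk^q$ and $Z\in\gg^r$. Expand
$(d\beta)(Z,\Xi)$ by the Chevalley--Eilenberg formula. The terms containing the
action of some $z_i$ or a bracket $[z_i,z_j]$ add up to $\delta_{(1)}$. Those
containing the action of some $\xi_j$, a bracket $[\xi_i,\xi_j]$ or a bracket
$[z_i,\xi_j]\in\gg$ add up to $(-1)^r\delta$, the sign arising because $Z$
precedes $\Xi$.

\emph{The identity (\ref{key}).} At the identity of $L^n$, the functions
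$\gamma_j$ and $\bar g_j$ in (\ref{AW}) have derivatives $\xi_j$ and $z_j$. By
Lemma~\ref{Taylor},
\[
D(\AW\omega)(x_1,\dots,x_n)=D\omega(\xi_{r+1},\dots,\xi_n;z_1,\dots,z_r).
\]
Now antisymmetrize, writing each element of $S_n$ uniquely as an
$(r,q)$-shuffle composed with an element of $S_r\times S_q$.
\end{proof}

\subsection{The remaining differentials}\label{subsec-rest}

The next result, which corresponds to the main result of \cite[Section 3]{A},
is not needed for Theorem~\ref{Angulo}. It verifies the commutation hypothesis
in low degrees.

\begin{proposition}\label{chain}
$\Phi\nabla=\nabla\Phi$ on $C^n_\nabla(\G,\phi)$ for $n\leq2$.
\end{proposition}

\begin{proof}
We show that $\Phi$ commutes with each term of (\ref{nabla}). Apply
Proposition~\ref{factor} to $L=\G_p\ltimes G=\G_{p+1}$. This settles $\delta$
and $\delta_{(1)}$ for $r>0$. Since $\Phi=\VE$ when $r=0$, it also gives
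\[
\Phi\circ\Delta_{1,r}=\phi\circ\VE\circ\AW=\phi\circ S\circ\Phi=\Delta_{1,r}\circ\Phi
\qquad\text{on }C^{p,q}_r(\G,\phi).
\]
Theorem~\ref{classical} settles $\delta$ for $r=0$. For $\partial$, and for
$\delta_{(1)}$ when $r=0$, antisymmetrize the following consequences of
Lemma~\ref{Taylor}:
\[
D(\partial\omega)(\Xi;Z)=\sum_{j=0}^{p+1}(-1)^jD\omega(\hat\partial_j\Xi;Z),\qquad
D(\delta_{(1)}\omega)(\Xi;z)=\dot\rho_1(z)D\omega(\Xi).
\]
Lastly, let $\omega\in C^{0,0}_2(\G,\phi)$. The cochain (\ref{D21}) has a
single argument, in $\G_2$, and vanishes to second order at the identity. So
$\Phi\Delta_{2,1}\omega=0=\Delta_{2,1}\Phi\omega$. For $y\in\hh$ and
$z,z'\in\gg$, Lemma~\ref{Taylor} applied to (\ref{D11}) gives
\begin{align*}
(\Phi\Delta_{1,1}\omega)(y+z;z')
&=D\omega(z',z)+D\omega(-z,z'+z)-D\omega(-z,z)\\
&=(\Phi\omega)(z',z)=(\Delta_{1,1}\Phi\omega)(y+z;z').\qedhere
\end{align*}
\end{proof}

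\section{The van Est Theorem}\label{sec-Theo}

We prove the following statement, which contains Theorem~\ref{Angulo}.

\begin{theorem}\label{main}
Suppose that $G$ and $H$ are $k$-connected and that $\Phi\nabla=\nabla\Phi$ on
$C^n_\nabla(\G,\phi)$ for $n\leq k$. Then
$\Phi:C_\nabla(\G,\phi)\to C_\nabla(\gg_1,\phi)$ is a $k$-equivalence.
\end{theorem}

In the notation of Subsection~\ref{subsec-semi}, let $A_+\subset A$ and
$B_+\subset B$ be the subcomplexes on which $r>0$.

\begin{proposition}\label{page}
If $K$ and $G$ are $k$-connected, then $\Phi:A_+\to B_+$ is a
$k$-equivalence.
\end{proposition}

\begin{proof}
As a manifold $L$ is $K\times G$, so it is $k$-connected. By
Theorem~\ref{classical} and Proposition~\ref{factor}, the map
$\Phi=S^{-1}\circ\VE\circ\AW:A\to B$ is a $k$-equivalence. The induced map
$A/A_+\to B/B_+$ is the map $\Phi$ of the semi-direct product
$K\ltimes\{1\}$, so it is a $k$-equivalence too. Apply
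Lemma~\ref{twoOfThree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In both complexes, give $C^{p,q}_r$ the \emph{weight} $2p$ if $r=0$, and
$2p+1$ if $r>0$. The map $\Phi$ preserves weights. So do $\delta$ and, for
$r>0$, $\delta_{(1)}$. Every other term of (\ref{nabla}) strictly raises the
weight, since it either raises $p$ or takes $r=0$ to $r=1$.

Hence the summands of weight at least $w$ form a subcomplex $F^w$ on each
side. Up to an upward shift of degrees by $p$ and the common sign $(-1)^p$ of
the differentials, the map induced by $\Phi$ on $F^w/F^{w+1}$ is
\begin{align*}
\VE&:C(\G_p,V)\longrightarrow C(\gg_p,V)&&\text{if }w=2p,\\
\Phi&:A_+\longrightarrow B_+\quad\text{for }L=\G_p\ltimes G&&\text{if }w=2p+1.
\end{align*}
The manifold $\G_p\cong G^p\times H$ is $k$-connected. So both of these maps of
complexes are $k$-equivalences, by Theorem~\ref{classical} and
Proposition~\ref{page}, and they remain so after the shift.

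For large $w$, both complexes $F^w$ vanish in degrees up to $k+2$, so the
restriction of $\Phi$ to $F^w$ is a $k$-equivalence. By
Lemma~\ref{twoOfThree} and descending induction on $w$, the same holds for
$F^0$, which is the whole complex.
\end{proof}

\begin{remark}\label{literal}
The induction applies to any weight-preserving map that commutes with $\nabla$
in degrees $n\leq k$ and is a $k$-equivalence on each graded piece
$F^w/F^{w+1}$. This covers the other readings of Theorem~\ref{Angulo}
mentioned in Remark~\ref{conventions}.

Suppose first that the signs of \cite{A} are kept. In our notation, the
hypothesis and the conclusion then concern $\epsilon\Phi$. On a graded piece,
both $\Phi$ and $\epsilon\Phi$ commute with the differentials in degrees
$n\leq k$. Moreover $\Phi$ is surjective: a preimage of $\alpha$ is
$\alpha/(q!\,r!)$, read in exponential coordinates and multiplied by a cut-off
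function. Hence $\epsilon$ is an automorphism of the graded piece of the
algebra complex, truncated above degree $k+1$. So $\epsilon\Phi$ is a
$k$-equivalence on that piece.

Suppose next that all smooth cochains are allowed, with either choice of
signs. By Theorem~\ref{EZ}~ii), normalizing does not change the cohomology of a
graded piece; for odd $w$, apply it to $\Tot E$ and to its quotient
$E^{\bullet,0}$. So the maps on graded pieces are again $k$-equivalences.
\end{remark}

Combining Theorem~\ref{main} with Proposition~\ref{chain} gives the case that
\cite{A} uses to integrate extensions.

\begin{corollary}\label{two}
If $G$ and $H$ are $2$-connected, then
$\Phi:H^n_\nabla(\G,\phi)\to H^n_\nabla(\gg_1,\phi)$ is bijective for $n\leq2$,
and $\Phi$ is injective on $H^3_\nabla(\G,\phi)$: a $3$-cocycle whose image is
a coboundary is itself a coboundary.
\end{corollary}

That $\Phi$ sends $3$-cocycles to cocycles is a matter of commutation in degree
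$3$. This is a hypothesis of Theorem~\ref{Angulo} for $k=2$, and it is stated
without proof at the end of \cite[Section 3]{A}. We neither prove nor use it.

In \cite{A}, the isomorphism in degree $2$ is applied to the adjoint extension
of a Lie $2$-algebra to recover the following result of \cite{SZ}. For
completeness, we close with the folklore argument that derives it from Lie's
theorems without cohomology.

\begin{proposition}
Every finite-dimensional strict Lie $2$-algebra is the Lie $2$-algebra of a
strict Lie $2$-group.
\end{proposition}

\begin{proof}
Let $\mu:\gg\to\hh$ be its crossed module, with action $\mathcal L$, so that
$\mu(\mathcal L_yx)=[y,\mu(x)]$ and $\mathcal L_{\mu(x)}=\mathrm{ad}_x$. Let
$G$ and $H$ be the $1$-connected Lie groups of $\gg$ and $\hh$. Integrate $\mu$
to $i:G\to H$ and $\mathcal L$ to $\lambda:H\to\Aut(\gg)=\Aut(G)$, and put
$g^h:=\lambda(h)^{-1}(g)$.

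By the first identity and the connectedness of $H$, $\mu$ intertwines
$\lambda$ with $\mathrm{Ad}$. So the homomorphisms $g\mapsto i(g^h)$ and
$g\mapsto h^{-1}i(g)h$ have the same derivative, and they agree. By the second
identity, the homomorphisms $\lambda\circ i$ and $\mathrm{Ad}$ from $G$ to
$\Aut(\gg)$ have the same derivative, so $g_1^{i(g_2)}=g_2^{-1}g_1g_2$. Thus
$i:G\to H$ is a crossed module, and it differentiates to the given one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} C. Angulo, \emph{A cohomological proof for the integrability of
strict Lie 2-algebras}, arXiv:2103.05414.

\bibitem{A0} C. Angulo, \emph{A cohomology theory for Lie 2-algebras and Lie
2-groups}, arXiv:1810.05740.

\bibitem{A1} C. Angulo, \emph{A new cohomology theory for strict Lie
2-algebras}, Commun. Contemp. Math. 24 (2022); see also arXiv:1811.03876.

\bibitem{A2} C. Angulo, \emph{Towards a new cohomology theory for strict Lie
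2-groups}, arXiv:2103.05412.

\bibitem{AC} C. Angulo and M. Cueca, \emph{The van Est homomorphism for strict
Lie 2-groups}, Quart. J. Math. 76 (2025), 1197--1233.

\bibitem{BSV} S. Baaj, G. Skandalis and S. Vaes, \emph{Measurable Kac
cohomology for bicrossed products}, Trans. Amer. Math. Soc. 357 (2005),
1497--1524.

\bibitem{CdH} A. Cabrera and M. del Hoyo, \emph{Geometric differentiation of
simplicial manifolds}, arXiv:2602.09885.

\bibitem{Cr} M. Crainic, \emph{Differentiable and algebroid cohomology, van Est
isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003),
681--721.

\bibitem{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren.
Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.

\bibitem{vE} W. T. van Est, \emph{Group cohomology and Lie algebra cohomology
in Lie groups I, II}, Indag. Math. 15 (1953), 484--492, 493--504.

\bibitem{HS} G. Hochschild and J.-P. Serre, \emph{Cohomology of group
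extensions}, Trans. Amer. Math. Soc. 74 (1953), 110--134.

\bibitem{Kac} G. I. Kac, \emph{Extensions of groups to ring groups}, Math. USSR
Sbornik 5 (1968), 451--474.

\bibitem{MR} H. Moscovici and B. Rangipour, \emph{Hopf cyclic cohomology and
transverse characteristic classes}, arXiv:1009.0955.

\bibitem{SZ} Y. Sheng and C. Zhu, \emph{Integration of Lie 2-algebras and their
morphisms}, Lett. Math. Phys. 102 (2012), 223--244.

\bibitem{SW} A. V. Shepler and S. Witherspoon, \emph{Group-twisted
Alexander--Whitney and Eilenberg--Zilber maps}, arXiv:1905.06892.

\bibitem{W} C. A. Weibel, \emph{An Introduction to Homological Algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
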